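# Tan's Contact and Exchange Symmetry in One-dimensional Quantum Gases at Finite Repulsion and Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study harmonically trapped one-dimensional gases with spin-independent contact repulsion, in thermal equilibrium within a permutation symmetry class. We prove that Tan's contact determines the class for every particle number, every finite repulsion, and all but finitely many temperatures. The proof rests on a high-temperature scaling law. If the class sums of two Young diagrams first differ on cycles of length $j+1$, their contacts differ at order $T^{1/2-j}$, with an explicit coefficient that never vanishes. The cycle class sums therefore define a total order of the high-temperature contacts, which refines the Lieb–Mattis order. The contact also determines all the populations of a fermionic or bosonic mixture.

## Introduction

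When the forces in a quantum gas do not depend on spin, the exchange symmetry of the spatial wave function is conserved. It is labelled by a Young diagram, which also encodes the magnetic structure of the gas. One-dimensional gases of this kind have been realized with ytterbium atoms [1]. Their momentum distributions have $k^{-4}$ tails, whose weight is Tan's contact [2,3].

Decamp's thesis [4], building on [5], proposed the contact as a probe of the Young diagram. The evidence came from exact solutions for up to six particles, at zero temperature and infinite repulsion. The thesis also suggested that central characters might define a total order on the diagrams, extending the partial order of Lieb and Mattis [6].

The Lieb–Mattis ordering of the fermionized ground-state contacts was later established for every particle number [7]. It says nothing about incomparable diagrams, which have been compared numerically for six particles [8]. Thermal contacts have been computed for bosons [9–11], for two-component fermions [12], and by a second-order virial expansion for mixtures [4,5]. To our knowledge, no earlier result shows that the contact separates all symmetry classes in the harmonic trap for arbitrary particle number.

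We prove this here for thermal states, at every finite repulsion. The second virial order cannot suffice, because it only sees the transposition class sum. We therefore compute the first order at which two given classes differ, however high it is, and show by an arithmetic argument that its coefficient is nonzero.

Chapter I defines the model and states the results. Chapter II contains the group theory. Chapter III derives the scaling law, completes the proofs and discusses them.

## Chapter I. One-dimensional quantum gases at finite temperature

### I.1. Model

In units $\hbar=m=\omega=k_B=1$, we consider on $L^2(\mathbb R^N)$ the Hamiltonian

$$
H=\sum_{i=1}^N\Big(-\tfrac12\partial_i^2+\tfrac12x_i^2\Big)+U+gD,
\qquad D=\sum_{i<k}\delta(x_i-x_k),
\tag{1}
$$

with $N\ge2$ and $0<g<\infty$. Here $U(x_1,\dots,x_N)$ is any bounded, real, permutation-symmetric potential independent of $g$. The model of [4] is $U=0$. A nonzero $U$ allows for a lattice, a barrier or bounded disorder.

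For $\sigma\in\mathfrak S_N$, let $\hat\sigma$ be the corresponding permutation of coordinates, and let $|\sigma|$ be $N$ minus the number of cycles of $\sigma$. We consider two kinds of invariant sectors. In both, the projector is proportional to $\sum_\sigma\theta(\sigma)\hat\sigma$, with $\theta(\mathrm{id})=1$.

- **A symmetry class $\Gamma$.** Here $\theta_\Gamma=\chi_\Gamma/\chi_\Gamma(\mathrm{id})$ is the normalized irreducible character. Rows are symmetrized, so that $[N]$ describes identical bosons.
- **A mixture with populations $\nu=(N_1\ge\dots\ge N_\kappa)$.** Here $\theta_\nu(\sigma)=\epsilon^{|\sigma|}$ if $\sigma$ preserves each component, and $\theta_\nu(\sigma)=0$ otherwise. We take $\epsilon=-1$ for fermions and $\epsilon=+1$ for bosons.

### I.2. Tan's contact

Let $\beta=1/T$ and

$$
Z_\sigma=\operatorname{Tr}\big(\hat\sigma e^{-\beta H}\big),
\qquad D_\sigma=-\beta^{-1}\partial_gZ_\sigma .
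$$

Both depend only on the cycle type of $\sigma$. By Tan's relation [2,3], in the normalization of [4], the total contact of the Gibbs state of a sector is

$$
\mathcal C_\theta(g,T)=\frac{g^2}{\pi}\langle D\rangle
=\frac{g^2}{\pi}\,\frac{\sum_\sigma\theta(\sigma)D_\sigma}{\sum_\sigma\theta(\sigma)Z_\sigma}.
\tag{2}
$$

We write $\mathcal C_\Gamma$ and $\mathcal C_\nu$ for the two cases.

### I.3. Results

Let $\omega^{(r)}_\Gamma$ be the central character of the $r$-cycles, that is, the eigenvalue of their sum in the class $\Gamma$. For $j\ge1$, define

$$
A_j=\sum_{\substack{a,b\ge1\\ a+b\le j+1}}
\frac{(-1)^{j+1-a-b}\,(a+b)!\,S(j+1,a+b)}{\sqrt{ab(a+b)}},
\tag{3}
$$

where $S(n,m)$ are the Stirling numbers of the second kind. In particular, $A_1=\sqrt2$ and $A_2=2\sqrt6-3\sqrt2>0$.

> **Theorem 1 (symmetry classes).** Let $\Gamma\ne\Lambda$ be Young diagrams with $N$ boxes. There is a least $j\ge1$ for which $\delta=\omega_\Gamma^{(j+1)}-\omega_\Lambda^{(j+1)}$ is nonzero, and the following hold.
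>
> (i) $A_j\neq0$, and for $T\ge T_0(1+g^2)$,
> $$
> \mathcal C_\Gamma-\mathcal C_\Lambda=\frac{g^2A_j\,\delta}{(2\pi)^{3/2}\,j!}\;T^{1/2-j}
> \Big[1+O\Big(\frac g{\sqrt T}+\frac1T\Big)\Big].
> \tag{4}
> $$
> The constant $T_0$ and the implied constant depend only on $N$ and $\|U\|_\infty$.
>
> (ii) For every $g\in(0,\infty)$, the equation $\mathcal C_\Gamma(g,T)=\mathcal C_\Lambda(g,T)$ has only finitely many solutions $T>0$.

There are finitely many diagrams for each $N$. Hence, at given $N$ and $g$, **the contact determines the symmetry class at every temperature outside a finite set**. This includes all sufficiently low positive temperatures.

> **Theorem 2 (mixtures).** Let $\nu\ne\nu'$ be two mixtures of $N$ particles, both fermionic or both bosonic. They may have different numbers of components. Let $j\ge1$ be the least integer for which
> $$
> \delta=\frac{\epsilon^j}{j+1}\Big(\sum_iN_i^{\,j+1}-\sum_i(N_i')^{\,j+1}\Big)
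> $$
> is nonzero. Then (i) and (ii) hold for $\mathcal C_\nu-\mathcal C_{\nu'}$.

## Chapter II. Symmetry analysis

In this chapter we show that the class sums of two sectors, at the first order where they differ, always differ in the same pattern.

### II.1. Generalities

Put $c_1=1$, and let $c_2,c_3,\dots$ be indeterminates, with $c_m$ of degree $m-1$. Let $c(\sigma)$ be the product of the $c_m$ over the cycles of $\sigma$, where $m$ is the cycle length. This monomial has degree $|\sigma|$ and identifies the cycle type of $\sigma$. The polynomial

$$
G_\theta=\sum_{\sigma\in\mathfrak S_N}\theta(\sigma)\,c(\sigma)
$$

therefore lists the sums of $\theta$ over all conjugacy classes.

Let $y(t)=\sum_{m\ge1}c_mt^m$, with inverse series $t(y)$. Define $h_d$ and $\varphi_k$ by

$$
h(y)=\frac{y}{t(y)}=1+\sum_{d\ge1}h_dy^d=\exp\sum_{k\ge1}\varphi_ky^k .
\tag{5}
$$

Each $\varphi_k$ is a homogeneous polynomial of degree $k$ in the $c_m$.

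Differentiating $y(t(y))=y$ with respect to $c_m$, for $m\ge2$, gives $\partial t/\partial c_m=-t^m\,t'(y)$. Thus $\partial\log h/\partial c_m=t^{m-1}t'(y)$, and

$$
\frac{\partial\varphi_j}{\partial c_m}=\frac{j+1}{m}\,[y^{j+1}]\,t(y)^m ,
\tag{6}
$$

where brackets denote coefficient extraction. In particular, $c_{j+1}$ has coefficient $1$ in $\varphi_j$.

### II.2. Class sums of two Young diagrams

> **Lemma 1.** The integer $j$ of Theorem 1 exists, and
> $$
> G_\Gamma-G_\Lambda=\delta\,\varphi_j+(\text{terms of degree}>j).
> \tag{7}
> $$

This follows from the known top-degree expansion of symmetric functions of the Jucys–Murphy elements [13–15]. That cycle class sums separate diagrams is also known; see for instance [16]. We include a proof.

*Proof.* The content of a box is its column index minus its row index. Let $p_k(\Gamma)$ be the sum of the $k$-th powers of the contents of $\Gamma$, and let $X_n=\sum_{i<n}(i\,n)$. By Jucys' theorem [13], a symmetric polynomial in $X_1,\dots,X_N$ is central, and acts in the class $\Gamma$ as its value on the contents. Hence

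$$
\prod_{n=1}^Nh(zX_n)=\sum_{k\ge0}F_kz^k
\quad\text{acts as}\quad
\exp\sum_{k\ge1}\varphi_k\,p_k(\Gamma)\,z^k .
\tag{8}
$$

The element $F_k$ is a combination of products of $k$ transpositions, so it is supported on $|\sigma|\le k$. We claim that its coefficient $F_k(\sigma)$ equals $c(\sigma)$ when $|\sigma|=k$.

In a product of $k$ transpositions equal to such a $\sigma$, each factor merges two cycles. Every transposition therefore stays inside a cycle of $\sigma$, and $F_k(\sigma)$ factorizes over these cycles. By centrality, the factor of a cycle is a number $\tilde c_m$ depending only on its length.

Consider an $m$-cycle with $m\ge2$ and largest letter $n$. The factor $h(zX_n)$ supplies $d\ge1$ transpositions, with weight $h_d$. They join $n$ to $d$ cycles built from the smaller letters. These decompositions correspond bijectively to the ways of cutting the other $m-1$ letters, read cyclically from $n$, into $d$ nonempty consecutive strings.

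It follows that $\tilde y=\sum_m\tilde c_mt^m$ satisfies $\tilde y=t\,h(\tilde y)$. By (5), the unique solution of this equation is $y(t)$. This proves the claim.

Taking normalized traces in (8) now gives

$$
[z^k]\exp\sum_r\varphi_rp_r(\Gamma)z^r
=\sum_{|\sigma|=k}\theta_\Gamma(\sigma)c(\sigma)
+\sum_{|\sigma|<k}\theta_\Gamma(\sigma)F_k(\sigma).
\tag{9}
$$

A diagram is determined by the multiset of its contents. There is thus a least $j$ with $p_j(\Gamma)\ne p_j(\Lambda)$. Subtract (9) for the two diagrams. Induction on $k$ shows that $\theta_\Gamma=\theta_\Lambda$ on all permutations with $|\sigma|<j$.

At $k=j$, we obtain (7) with $\delta=p_j(\Gamma)-p_j(\Lambda)$. Comparing the coefficients of $c_{j+1}$ gives $\delta=\omega^{(j+1)}_\Gamma-\omega^{(j+1)}_\Lambda$. The shorter cycles have equal central characters, so this is the $j$ of Theorem 1. ∎

### II.3. Class sums of two mixtures

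> **Lemma 2.** With $j$ and $\delta$ as in Theorem 2, equation (7) holds for $G_\nu-G_{\nu'}$.

The argument is a form of the usual virial expansion at fixed particle number.

*Proof.* Let $B_n=\sum_{\sigma\in\mathfrak S_n}c(\sigma)$, with $B_0=1$, and let $r_n=B_{n-1}/B_n$ as a formal series. Sorting permutations by the length of the cycle containing $n$ gives

$$
1=r_n+\sum_{m\ge2}c_m\,(n-1)(n-2)\cdots(n-m+1)\;r_nr_{n-1}\cdots r_{n-m+1},
$$

where the terms with $m>n$ vanish. By induction on $k$, the degree-$k$ part of $r_n$ is a polynomial in $n$ of degree at most $k$.

Keep only the power $n^k$ in each degree $k$, and call the resulting series $r$. The recursion becomes $n=y(nr)$, so that $1/r=h(n)$. The degree-$k$ part of $\log B_n-\log B_{n-1}$ is therefore $\varphi_kn^k$ plus lower powers of $n$. Summing over $n$, the degree-$k$ part of $\log B_n$ is a polynomial

$$
\psi_k(n)=\frac{\varphi_k}{k+1}\,n^{k+1}+(\text{lower powers of }n),
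\qquad \psi_k(0)=0 .
$$

The group preserving the components is a direct product, so

$$
\log G_\nu=\sum_{k\ge1}\epsilon^k\sum_i\psi_k(N_i).
$$

Power sums determine a multiset of positive integers, so $j$ exists. The power sums of $\nu$ and $\nu'$ agree for exponents $1,\dots,j$. Hence $\log G_\nu-\log G_{\nu'}$ starts with $\delta\varphi_j$, and exponentiation gives (7). ∎

## Chapter III. Tan's contact

We now turn (7) into a statement about contacts. Throughout this chapter, $\theta$ and $\theta'$ are the weights of the two sectors being compared.

### III.1. Cycle expansion at high temperature

Set $Z_0=(2\sinh(\beta/2))^{-N}$ and $\eta=g\sqrt\beta+\beta$. Define

$$
w(\sigma)=\prod_{\text{cycles}}\frac1m,
\qquad u(\sigma)=\sum_{\text{cycles}}u_m,
\qquad u_m=\frac m2\sum_{a=1}^{m-1}\sqrt{\frac{m}{2\pi a(m-a)}},
$$

where $m$ is the cycle length and $u_1=0$.

> **Lemma 3.** For $\eta\le1$, with constants depending only on $N$ and $\|U\|_\infty$,
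> $$
> \frac{Z_\sigma}{Z_0}=\beta^{|\sigma|}\big[w(\sigma)+O(\eta)\big],
> \qquad
> \frac{D_\sigma}{Z_0}=\beta^{|\sigma|-1/2}\big[w(\sigma)u(\sigma)+O(\eta)\big].
> \tag{10}
> $$

*Proof.* We use the Feynman–Kac loop representation [17]. Each $m$-cycle carries an independent centred Gaussian loop of duration $\ell=m\beta$. Its total weight is $1/(2\sinh(\ell/2))$, and its covariance at time separation $s$ is

$$
\frac{\cosh(\ell/2-s)}{2\sinh(\ell/2)},\qquad 0\le s\le\ell .
$$

Cutting the loops into pieces of duration $\beta$ gives the $N$ paths $x_i(s)$. Introduce the intersection local times and the potential term,

$$
L_{ik}=\int_0^\beta\delta\big(x_i(s)-x_k(s)\big)\,ds,
\qquad L=\sum_{i<k}L_{ik},
\qquad Y=\int_0^\beta U\,ds .
$$

The product of the loop weights is $W_\sigma=Z_0\,\beta^{|\sigma|}w(\sigma)\,[1+O(\beta^2)]$, and

$$
Z_\sigma=W_\sigma\,\mathbb E\big[e^{-gL-Y}\big],
\qquad
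\beta D_\sigma=W_\sigma\,\mathbb E\big[Le^{-gL-Y}\big].
\tag{11}
$$

*First moment.* The difference $x_i(s)-x_k(s)$ is Gaussian, with a variance $v$ independent of $s$. Thus $\mathbb EL_{ik}=\beta/\sqrt{2\pi v}$.

If $i$ and $k$ lie in different cycles, then $v\ge1/(N\beta)$, and $\mathbb EL_{ik}=O(\beta^{3/2})$. If they lie $a$ steps apart in one $m$-cycle, then with $b=m-a$,

$$
v=\frac{2\sinh(a\beta/2)\sinh(b\beta/2)}{\sinh(m\beta/2)}
=\frac{ab}{m}\,\beta\,\big[1+O(\beta^2)\big].
$$

An $m$-cycle contains $m$ ordered pairs at each separation $a$. Summing over unordered pairs gives

$$
\mathbb EL=\sqrt\beta\,u(\sigma)+O(\beta^{3/2}).
\tag{12}
$$

*Second moment.* Let $0<s<s'<\beta$, and condition on all the paths except the portion of $x_i$ on $(s,\beta)$. This portion is then an oscillator bridge. For $\beta\le1$, its variance at time $s'$ is

$$
\frac{\sinh(s'-s)\sinh(\beta-s')}{\sinh(\beta-s)}
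\ge\frac{(s'-s)(\beta-s')}{2(\beta-s)} .
$$

For Gaussian variables, conditioning on less information can only increase the variance. The right-hand side therefore also bounds from below the variance of $x_i(s')-x_k(s')$ given $x_i(s)-x_k(s)$. Writing $\mathbb EL_{ik}^2$ as the integral of the joint density at $(0,0)$, we get

$$
\mathbb EL_{ik}^2
\le2\int_0^\beta\frac{ds}{\sqrt{2\pi v}}
\int_s^\beta\sqrt{\frac{\beta-s}{\pi(s'-s)(\beta-s')}}\,ds'
\le2\sqrt{\pi\beta}\;\mathbb EL_{ik}.
$$

By (12) and the Cauchy–Schwarz inequality, $\mathbb EL^2=O(\beta)$.

Finally, $|Y|\le\beta\|U\|_\infty$ and $0\le1-e^{-gL}\le gL$. The two expectations in (11) are thus $1+O(\eta)$ and $\sqrt\beta\,[u(\sigma)+O(\eta)]$, which proves (10). ∎

### III.2. Scaling law for the contact difference

Write

$$
\mathcal Z_\theta=\sum_\sigma\theta(\sigma)\frac{Z_\sigma}{Z_0},
\qquad
\mathcal D_\theta=\sum_\sigma\theta(\sigma)\frac{D_\sigma}{Z_0}.
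$$

Since $u(\mathrm{id})=0$, Lemma 3 gives $\mathcal Z_\theta=1+O(\eta)$ and $\mathcal D_\theta=O(\beta^{-1/2}\eta)$.

By (7), the weights $\theta$ and $\theta'$ have the same sum over each conjugacy class with $|\sigma|<j$. These classes cancel *exactly* in the difference between the sectors, together with their error terms. Hence

$$
\mathcal Z_\theta-\mathcal Z_{\theta'}=O(\beta^j),
\qquad
\mathcal D_\theta-\mathcal D_{\theta'}=\beta^{j-1/2}\big[Q+O(\eta)\big],
$$

where

$$
Q=\sum_{|\sigma|=j}\big[\theta(\sigma)-\theta'(\sigma)\big]\,w(\sigma)u(\sigma).
$$

For small $\eta$, it follows that

$$
\frac{\mathcal D_\theta}{\mathcal Z_\theta}-\frac{\mathcal D_{\theta'}}{\mathcal Z_{\theta'}}
=\frac{\mathcal D_\theta-\mathcal D_{\theta'}}{\mathcal Z_\theta}
-\frac{\mathcal D_{\theta'}(\mathcal Z_\theta-\mathcal Z_{\theta'})}{\mathcal Z_\theta\mathcal Z_{\theta'}}
=\beta^{j-1/2}\big[Q+O(\eta)\big].
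\tag{13}
$$

To compute $Q$, apply the derivation $\sum_{m\ge2}u_mc_m\,\partial/\partial c_m$ to the degree-$j$ part of (7), and then set $c_m=1/m$. This operation sends $c(\sigma)$ to $w(\sigma)u(\sigma)$. At this point $y=-\log(1-t)$, so $t(y)=1-e^{-y}$. Equation (6) gives

$$
Q=\delta\sum_{m=2}^{j+1}\frac{u_m}{m^2}\,(j+1)\,[y^{j+1}](1-e^{-y})^m .
$$

The definition of $u_m$ and the generating function of the Stirling numbers give

$$
\frac{u_m}{m^2}=\frac1{2\sqrt{2\pi}}\sum_{a+b=m}\frac1{\sqrt{abm}},
\qquad
[y^n](1-e^{-y})^m=(-1)^{n-m}\,\frac{m!\,S(n,m)}{n!}.
$$

Therefore

$$
Q=\frac{\delta A_j}{2\sqrt{2\pi}\;j!}.
$$

Multiplying (13) by $g^2/\pi$ yields (4), provided that $A_j\neq0$.

### III.3. Non-vanishing of the coefficients

The sum (3) alternates in sign, so we use an arithmetic argument. It relies on two classical results.

- Square roots of distinct square-free positive integers are linearly independent over $\mathbb Q$ [18].
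- For $n\ge11$, the interval $(n/2,n]$ contains at least two primes [19].

> **Lemma 4.** $A_j\ne0$ for every $j\ge1$.

*Proof.* Put $n=j+1$. Each unordered pair $\{a,b\}$ with $a+b\le n$ contributes to (3) a nonzero rational multiple of $\sqrt d$, where $d$ is the square-free part of $ab(a+b)$. By linear independence, it suffices to find one pair whose $d$ is shared by no other pair.

For $n=2,3$, the only products are $2$ and $6$, so we can take $a=b=1$.

For $4\le n\le10$, take $a=b=2$, whose product is the square $16$. When $a=1$, the product $b(b+1)$ is never a square. The remaining products with $2\le a\le b$ and $a+b\le10$ are:

| $a$ | $ab(a+b)$ |
|---|---|
| 2 | 30, 48, 70, 96, 126, 160 |
| 3 | 54, 84, 120, 162, 210 |
| 4 | 128, 180, 240 |
| 5 | 250 |

None of them is a square.

For $n\ge11$, choose primes $n/2<q<p\le n$ and take the pair $\{q,p-q\}$. Since $p-q<q$, both primes divide $q(p-q)p$ exactly once. Hence $pq$ divides $d$.

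Suppose that $pq$ divides $ab(a+b)$ for some pair with $a+b\le n$. The numbers $a$, $b$ and $a+b$ are all smaller than $2q$, so each of the two primes must equal one of them. We cannot have $\{a,b\}=\{p,q\}$, because $p+q>n$. Thus $a+b=p$ and $q\in\{a,b\}$, which is the pair we chose. ∎

This proves part (i) of both theorems.

### III.4. Contact at arbitrary temperature

Fix $g$. Take orthonormal eigenbases of $H$ in the two sectors, with energies $E_n,E'_n$ and expectation values $d_n,d'_n$ of $D$. We have

$$
0\le g\,d_n\le E_n+\|U\|_\infty ,
$$

and similarly in the second sector. By the min–max principle, the energies are bounded below by the free oscillator energies minus $\|U\|_\infty$. Hence the series

$$
R(\beta)=\sum_{n,n'}(d_n-d'_{n'})\,e^{-\beta(E_n+E'_{n'})}
$$

converges absolutely and is holomorphic for $\operatorname{Re}\beta>0$. For real $\beta>0$, it vanishes exactly when the two contacts are equal.

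By part (i), $R$ has no zero for small positive $\beta$. In particular, it is not identically zero.

Grouping equal exponents gives $R=\sum_kb_ke^{-\beta\lambda_k}$, with $\lambda_1<\lambda_2<\cdots\to\infty$. Let $b_k$ be the first nonzero coefficient. By dominated convergence, $e^{\beta\lambda_k}R(\beta)\to b_k$ as $\beta\to\infty$. So $R$ has no zero for large $\beta$ either.

The positive zeros of $R$ are isolated and lie in a compact subinterval of $(0,\infty)$. They are therefore finite in number. This completes the proofs of Theorems 1 and 2. ∎

### III.5. Discussion

**A total order from central characters.** By (4), for $T$ larger than a constant times $1+g^2$, the contacts follow the lexicographic order of

$$
\big(A_1\omega^{(2)}_\Gamma,\;A_2\omega^{(3)}_\Gamma,\;A_3\omega^{(4)}_\Gamma,\;\dots\big).
$$

This order is total and depends neither on $g$ nor on $U$. It refines the Lieb–Mattis order, because moving a box to a higher row increases $\omega^{(2)}_\Gamma=p_1(\Gamma)$. An order of the kind sought in [4] thus governs the high-temperature contact.

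**The six-particle example.** The classes $[4,1,1]$ and $[3,3]$ both have $\omega^{(2)}=3$, while $\omega^{(3)}$ equals $4$ and $-8$ respectively. Hence

$$
\mathcal C_{[4,1,1]}-\mathcal C_{[3,3]}\sim\frac{6\,(2\sqrt6-3\sqrt2)\,g^2}{(2\pi T)^{3/2}}>0 .
$$

The same formula holds for $\mathcal C_{[3,1,1,1]}-\mathcal C_{[2,2,2]}$. Both signs are opposite to those found in [4] at $T=0$ and $g=\infty$. For incomparable diagrams, the ordering of the contacts therefore depends on the regime.

**Arbitrarily high orders are needed.** For fixed $J$, the vector $(p_1,\dots,p_J)$ takes only polynomially many values in $N$. The number of diagrams grows faster than any polynomial. Arbitrarily large $j$ therefore occur in Theorem 1, and no fixed order of the high-temperature expansion separates all classes.

**The role of finite repulsion.** This remark is not used in the proofs. To first order in $1/g$, the contact in each fermionized manifold is proportional to $\sum_k\alpha_k[1+(k,k+1)]$, where the $\alpha_k$ are the exchange constants [4,20]. At fixed $T>0$ and $g\to\infty$, all states of a manifold are equally populated. Taking the trace in the class $\Gamma$ gives

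$$
\mathcal C_\Gamma=\frac12\Bigg[1+\frac{\omega^{(2)}_\Gamma}{\binom N2}\Bigg]\,\mathcal C_{[N]} .
$$

In that limit, the thermal contact cannot distinguish $[4,1,1]$ from $[3,3]$. Finite repulsion is what gives it access to the longer cycles.

## Conclusion

We have shown that, in a harmonic trap, Tan's contact identifies the symmetry class of a thermal gas for every particle number and every finite repulsion, except at finitely many temperatures. It also identifies the populations of any fermionic or bosonic mixture. Both statements survive arbitrary bounded symmetric perturbations of the Hamiltonian.

These results concern Gibbs states, and they do not decide the case of individual eigenstates or of exactly zero temperature. The constants are not uniform in $N$, and the signal in (4) becomes small when $j$ is large. Two natural next steps are to locate the exceptional temperatures and to treat power-law traps, where the cycle weights $1/m$ change and a substitute for Lemma 4 is needed.
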